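# Action-angle coordinates for closed random walks in 3-space, from Archimedes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random walk in $\mathbb R^3$ with fixed step lengths, conditioned to close, is a random polygon. Cantarella and Shonkwiler proved that the diagonal lengths of any triangulation of this polygon are uniform on a convex polytope, while the dihedral angles are independent and uniform. Their proof uses symplectic reduction, the Kapovich–Millson bending flows and the Duistermaat–Heckman theorem. We give a short induction in which two consecutive steps are replaced by their sum. It uses only Archimedes' theorem and dominated convergence, and it covers every triangulation and all edgelengths, including those for which polygon space is singular. We then identify the resulting measure with the symplectic and Riemannian volumes by a separate direct calculation, and recover the geometric convergence of the associated Markov chain sampler.

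## 1. Introduction

We study a walk in $\mathbb R^3$ whose steps have prescribed lengths and independent, uniformly random directions. By Archimedes' theorem, the component of each step along a fixed axis is uniform on an interval. Conditioning the walk to return to its starting point destroys the independence of the steps. Cantarella and Shonkwiler [4] discovered that a product structure survives. If the polygon is triangulated, then its diagonal lengths and dihedral angles are jointly uniform on the product of a polytope and a torus. They obtained this from the toric symplectic structure found by Kapovich and Millson [9], together with the Duistermaat–Heckman theorem [7], a far-reaching generalization of Archimedes' theorem.

Our purpose is to show that Archimedes' theorem itself is enough. It implies that the sum of two steps of lengths $a$ and $b$ has length $c$ with density $c/(2ab)$. A triangulation is a recipe for adding up the steps two at a time. Each diagonal is produced once as a sum and used once as a summand, so its length appears once in a numerator and once in a denominator, and cancels. If we give the sphere of radius $a$ total mass $2a$, these factors never appear at all.

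Section 2 states the theorem and Section 3 contains the whole proof. Section 4 shows that the theorem also holds when polygon space is given its symplectic or Riemannian volume, and corrects one description of the measure in [4]. Section 5 treats sampling, and Section 6 compares the argument with earlier work.

## 2. Closed random walks and action-angle coordinates

For positive edgelengths $r=(r_1,\dots,r_n)$, let
$$\operatorname{Arm}(r)=S^2(r_1)\times\dots\times S^2(r_n),\qquad S(e)=e_1+\dots+e_n,\qquad \operatorname{Pol}(r)=S^{-1}(0).$$
The vertices of a walk $e=(e_1,\dots,e_n)$ are $v_1=0$ and $v_{i+1}=v_i+e_i$.

Closure has probability zero, so we condition on it in the usual way. Let $\nu_\varepsilon$ be the uniform probability measure on $\operatorname{Arm}(r)$ conditioned on $|S|<\varepsilon$. The *standard measure* $\nu$ on closed walks is the weak limit of $\nu_\varepsilon$ as $\varepsilon\to0$, whose existence is part of the theorem. The shape space $\widehat{\operatorname{Pol}}(r)=\operatorname{Pol}(r)/\operatorname{SO}(3)$ carries the pushforward of $\nu$.

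Let $n\ge3$, and fix a triangulation of the abstract $n$-gon, with $n-3$ diagonals and $n-2$ triangles. Let $P=P(r)\subset\mathbb R^{n-3}$ be the set of diagonal lengths $\ell$ for which every triangle satisfies the strict triangle inequalities. This is the interior of the *moment polytope* of [4]. Let $\operatorname{Pol}^\circ(r)$ be the set of polygons in which none of these triangles is degenerate.

The cyclic order of the vertices orients each triangle of such a polygon and gives it a unit normal. A diagonal is traversed as a vector $D$ by one triangle, with normal $N$, and as $-D$ by another, with normal $N'$. Its *dihedral angle* $\theta\in\mathbb R/2\pi\mathbb Z$ is the angle of the rotation about $D$ that takes $N'$ to $N$. Exchanging the two triangles does not change $\theta$.

Given $(\ell,\theta)\in P\times T^{n-3}$, we can place one triangle in space and attach the others one at a time. Each new vertex is determined by two lengths and one dihedral angle, so the only freedom is the position of the first triangle. This defines a diffeomorphism, the *action-angle map*
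$$\alpha:P\times T^{n-3}\to\operatorname{Pol}^\circ(r)/\operatorname{SO}(3).$$

We write $\tau$ for the uniform probability measure on a torus. When $n=3$, the space $P\times T^0$ is either empty or a single point of mass $1$. For a function $f$ of the edges, we write
$$\langle f\rangle(e)=\int_{\operatorname{SO}(3)}f(ge)\,dg$$
for its average over all rotations. This depends only on the shape of $e$.

**Theorem 1** (Cantarella and Shonkwiler [4]). *Suppose each $r_i$ is less than the sum of the others, and fix any triangulation. Then $P$ is nonempty, the standard measure $\nu$ exists, and every $\nu$-integrable $f$ satisfies*
$$\int f\,d\nu=\frac1{\operatorname{Vol}P}\int_{P\times T^{n-3}}\langle f\rangle\big(\alpha(\ell,\theta)\big)\,d\ell\,d\tau(\theta).\tag{1}$$
*Thus $\alpha$ is a measure-preserving parametrization of a full-measure subset of $\widehat{\operatorname{Pol}}(r)$. The diagonal lengths are uniform on $P$, and the dihedral angles are uniform and independent of one another and of the lengths.*

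If the hypothesis on $r$ fails, then $\widehat{\operatorname{Pol}}(r)$ is empty or a single collinear shape.

## 3. Merging two steps of a random walk

Let $\sigma_a$ be the uniform measure on $S^2(a)$ **with total mass $2a$**, and let $\sigma_r=\sigma_{r_1}\times\dots\times\sigma_{r_n}$.

### 3.1. Two steps

Fix $a,b>0$. If $|a-b|<|w|<a+b$, the ways to write $w$ as a sum of steps of lengths $a$ and $b$ form a circle
$$C(w)=\{u:|u|=a,\ |w-u|=b\}.$$
For a function $f$ on $S^2(a)\times S^2(b)$, let $\bar f(w)$ be the mean of $f(u,w-u)$ over $u\in C(w)$.

**Lemma 2.** *For bounded Borel $f$,*
$$\int f\,d(\sigma_a\times\sigma_b)=\int_{|a-b|}^{a+b}\left(\int\bar f\,d\sigma_c\right)dc.$$

*Proof.* Neither side changes when $f$ is composed with a rotation, so we may replace $f$ by $\langle f\rangle$. Two pairs $(u,v)$ with the same value of $c=|u+v|$ differ by a rotation, so now $f(u,v)=h(c)$ for some $h$. The right side is then $\int h(c)\,2c\,dc$.

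By Archimedes' theorem, $c^2=a^2+b^2+2u\cdot v$ is uniform on $[(a-b)^2,(a+b)^2]$. The length $4ab$ of this interval is the total mass of $\sigma_a\times\sigma_b$. So the left side is $\int h(c)\,d(c^2)$, which is the same. ∎

For a bounded Borel function $f$ on $\operatorname{Arm}(r)$, put
$$I_\varepsilon(r;f)=\frac3{4\varepsilon^3}\int_{|S|<\varepsilon}f\,d\sigma_r .$$
Apply Lemma 2 to the first two steps, holding the others fixed. *Replacing two steps by their sum does not change $S$.* Hence, for every $n\ge2$ and every $\varepsilon>0$,
$$I_\varepsilon(r;f)=\int_{|r_1-r_2|}^{r_1+r_2}I_\varepsilon(r^c;\bar f)\,dc,\qquad r^c=(c,r_3,\dots,r_n).\tag{2}$$

### 3.2. Three steps

**Lemma 3.** *Let $r=(a,b,c)$. Then $I_\varepsilon(r;1)\le1$ for all $\varepsilon$. If $a,b,c$ are the sides of a nondegenerate triangle $\Delta$, then $I_\varepsilon(r;f)\to\langle f\rangle(\Delta)$ for every continuous $f$.*

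*Proof.* Using (2) twice gives
$$I_\varepsilon(r;1)=\frac3{4\varepsilon^3}\int_{|a-b|}^{a+b}\int_{|s-c|}^{s+c}2t\,\mathbf 1_{\{t<\varepsilon\}}\,dt\,ds\ \le\ \frac3{4\varepsilon^3}\int_{c-\varepsilon}^{c+\varepsilon}\big(\varepsilon^2-(s-c)^2\big)\,ds=1.$$
Equality holds as soon as $(c-\varepsilon,c+\varepsilon)\subset(|a-b|,a+b)$. For a nondegenerate triangle, this is true for all small $\varepsilon$.

We have $I_\varepsilon(r;f)=I_\varepsilon(r;\langle f\rangle)$. The continuous function $\langle f\rangle$ equals $\langle f\rangle(\Delta)$ on $\{S=0\}$, which is a single rotation orbit. By compactness, it is uniformly within $o(1)$ of this value on $\{|S|\le\varepsilon\}$. ∎

### 3.3. Any number of steps

*Proof of Theorem 1.* Merging two steps does not increase the total length. So (2) and Lemma 3 give, by induction on $n\ge 3$,
$$I_\varepsilon(r;1)\le(r_1+\dots+r_n)^{n-3}.\tag{3}$$
We claim that for every continuous $f$,
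$$\lim_{\varepsilon\to0}I_\varepsilon(r;f)=\int_{P(r)\times T^{n-3}}\langle f\rangle\circ\alpha\ d\ell\,d\tau.\tag{4}$$
We prove this for every triangulation and all positive $r$, except when $n=3$ and one length equals the sum of the other two.

For $n=3$ the claim is Lemma 3, unless one length exceeds the sum of the others. In that case $|S|$ is bounded away from zero and $P$ is empty, so both sides vanish.

For $n\ge4$, some triangle contains two edges of the polygon, since there are $n$ edges and only $n-2$ triangles. After a cyclic relabeling, this triangle is $v_1v_2v_3$. Removing it leaves a triangulated $(n-1)$-gon with edgelengths $r^c$, where $c=|v_3-v_1|$. The function $\bar f$ is continuous on $\operatorname{Arm}(r^c)$ and bounded by $\sup|f|$, and the inductive hypothesis applies for all but at most two values of $c$. By (3), we may use dominated convergence in (2):
$$\lim_{\varepsilon\to0}I_\varepsilon(r;f)=\int_{|r_1-r_2|}^{r_1+r_2}\int_{P(r^c)\times T^{n-4}}\langle\bar f\rangle\big(\alpha(\ell',\theta')\big)\,d\ell'\,d\tau(\theta')\,dc.$$
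The limits on $c$ are the triangle inequalities for $v_1v_2v_3$, so $(c,\ell')$ ranges exactly over $P(r)$. The mean defining $\bar f$ turns $v_2$ uniformly about the diagonal $v_1v_3$ and leaves the other vertices fixed. It is therefore the mean over the dihedral angle $\theta_1$ at that diagonal. Since it also commutes with rotations,
$$\langle\bar f\rangle\big(\alpha(\ell',\theta')\big)=\frac1{2\pi}\int_0^{2\pi}\langle f\rangle\big(\alpha((c,\ell'),(\theta_1,\theta'))\big)\,d\theta_1.$$
This proves (4).

Now assume each $r_i$ is less than the sum of the others. Then $P$ is nonempty, by the same induction. This is clear for $n=3$. For $n\ge4$, put $R=r_3+\dots+r_n$ and $m=\max_{i\ge3}r_i<R$. The hypothesis gives $|r_1-r_2|<R$ and $2m-R<r_1+r_2$, so the intervals $(|r_1-r_2|,r_1+r_2)$ and $(2m-R,R)$ share a point $c$. For this $c$, the lengths $r^c$ again satisfy the hypothesis.

Since $P$ is open, $\operatorname{Vol}P>0$. By (4), the ratio $\int f\,d\nu_\varepsilon=I_\varepsilon(r;f)/I_\varepsilon(r;1)$ converges to the right side of (1) for every continuous $f$. That expression is integration against a Borel probability measure, namely the law of a uniformly rotated polygon with uniform coordinates $(\ell,\theta)$. This measure is therefore $\nu$, and (1) holds for all integrable $f$. ∎

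Restricting (1) to a subset gives the confined version of the theorem.

**Corollary 4.** *Let $Q\subset P$ have positive volume. For a closed walk conditioned on $\ell\in Q$, the coordinates $(\ell,\theta)$ are uniform on $Q\times T^{n-3}$.*

For example, take the fan of diagonals from $v_1$ and $Q=P\cap\{\ell_j<\rho\text{ for all }j\}$, with $\rho\ge r_1,r_n$. This describes polygons confined to the ball of radius $\rho$ about $v_1$.

## 4. The symplectic and Riemannian volumes of polygon space

We defined $\nu$ by conditioning, as in the abstract of [4] and in [2]. The theorem is also stated for the symplectic volume [4] and for the Riemannian volume of the quotient [12]. We now check that these versions hold as well. Nothing here is needed for Theorem 1.

Assume the hypothesis of Theorem 1 and write $\hat e_i=e_i/r_i$. In the product metric on $\operatorname{Arm}(r)$, the map $S$ has Jacobian
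$$J=\det\Big(\sum_i(I-\hat e_i\hat e_i^{\,\mathsf T})\Big)^{1/2},$$
which is positive unless all edges are parallel. So the noncollinear polygons form a manifold $\operatorname{Pol}^*$ of dimension $2n-3$, on which $\operatorname{SO}(3)$ acts freely. The quotient manifold $M$ omits only finitely many points of $\widehat{\operatorname{Pol}}(r)$.

Let $\mathcal H$ be Hausdorff measure on $\operatorname{Pol}^*$. Apply the coarea formula to $I_\varepsilon(r;f)$, for continuous $f$ supported where $J>0$, and let $\varepsilon\to0$. We get
$$d\nu=\text{const}\cdot J^{-1}\,d\mathcal H\quad\text{on }\operatorname{Pol}^*.\tag{5}$$
By Theorem 1, then, $\operatorname{Pol}^*\setminus\operatorname{Pol}^\circ$ is $\mathcal H$-null. Hence the image of $\alpha$ has full measure for every smooth volume on $M$.

For tangent vectors $X,Y$ to $\operatorname{Arm}(r)$, set
$$\omega(X,Y)=\sum_i\frac{\hat e_i\cdot(X_i\times Y_i)}{r_i},\qquad G(X,Y)=\sum_i\frac{X_i\cdot Y_i}{r_i}.$$
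The symplectic form of [9] is the form on $M$ whose pullback to $\operatorname{Pol}^*$ is the restriction of $\omega$. The metric $G$, which is the product metric in the equilateral case, induces a quotient metric on $M$.

**Proposition 5** (cf. Kapovich and Millson [9]). *On $\operatorname{Pol}^\circ$ we have $\omega=\sum_jd\ell_j\wedge d\theta_j$. The symplectic volume and the quotient Riemannian volume of $M$ both equal $d\ell\,d\theta$, and so both normalize to the standard measure.*

*Proof.* For an oriented side $e$ of a triangle with unit normal $N$, define a 1-form on $\operatorname{Pol}^\circ$ by
$$\lambda(e,N)=e\cdot(N\times dN).$$
In the orthonormal frame $(b_1,b_2,b_3)=(N,\hat e\times N,\hat e)$, where $\hat e=e/|e|$, this is $|e|\,b_2\cdot db_1$.

The three sides of a triangle sum to zero, and hence so do their three forms. Turning the frame through an angle $\theta$ about $b_3$ adds $d\theta$ to $b_2\cdot db_1$. So the two forms belonging to the $j$th diagonal sum to $\lambda(D,N)-\lambda(D,N')=\ell_j\,d\theta_j$. Adding over all triangles gives
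$$\sum_i\lambda(e_i,N_i)+\sum_j\ell_j\,d\theta_j=0,\tag{6}$$
where $N_i$ is the normal of the triangle containing $e_i$. Expanding in the frame,
$$d(b_2\cdot db_1)=(b_3\cdot db_2)\wedge(b_3\cdot db_1)=-(b_1\cdot d\hat e)\wedge(b_2\cdot d\hat e),$$
which is minus the pullback under $\hat e$ of the area form of the unit sphere. Since $|e_i|=r_i$ is constant, $d\lambda(e_i,N_i)$ is minus the $i$th term of $\omega$. Differentiating (6) now gives $\omega=\sum_j d\ell_j\wedge d\theta_j$, and so the symplectic volume is $d\ell\,d\theta$.

For the metric, let $(KX)_i=\hat e_i\times X_i$. Then $K$ is a $G$-isometry, $K^2=-1$, and $\omega(X,Y)=G(KX,Y)$. The tangent space $V$ to a rotation orbit consists of the vectors $X^\xi=(\xi\times e_i)_i$ with $\xi\in\mathbb R^3$, and $G(KX^\xi,Y)=\xi\cdot\sum_iY_i$. So the tangent space to $\operatorname{Pol}^*$ is $(KV)^\perp$, and the tangent space to $M$ is identified isometrically with $(V+KV)^\perp$. This space is $K$-invariant, so it has an orthonormal basis of the form $Z_1,KZ_1,\dots,Z_{n-3},KZ_{n-3}$. On this basis $\omega^{n-3}/(n-3)!$ takes the value $1$, so the two volumes agree. ∎

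**Remark 6.** Section 4 of [4] also describes the standard measure as the pushforward of $\mathcal H$ to the quotient. That description needs the weight in (5). By (1) and (5), the unweighted pushforward is proportional to $J\,d\ell\,d\theta$, and $J$ need not be constant: a planar unit rhombus with angle $\varphi$ has $J=4\sin\varphi$. So the coordinates are uniform for the conditioned walk, the symplectic volume and the quotient Riemannian volume, but not in general for $\mathcal H$. Cantarella and Schumacher [3] also distinguish this pushforward from the quotient volume, and the same determinant appears in their sampling weights.

## 5. Markov chain sampling of closed and confined walks

Theorem 1 and Corollary 4 reduce the sampling of polygons to the sampling of $Q\times T^k$, where $Q\subset\mathbb R^k$ is nonempty, bounded, open and convex, and $k=n-3\ge1$. The chain of [4] has a parameter $\beta\in(0,1)$. With probability $\beta$ it takes a *hit-and-run* step, moving $\ell$ to a uniform point on the chord of $Q$ through $\ell$ in a uniformly random direction. Otherwise it resamples $\theta$ from $\tau$.

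The convergence theorem of [4, Section 5.2] follows from Doeblin's argument and Smith's lower bound [13] on the hit-and-run density, both of which we include. Let $\mathcal P$ be the transition kernel and $\mu$ the uniform probability measure on $Q\times T^k$. Let $s_k$ be the area of the unit sphere in $\mathbb R^k$, with $s_1=2$.

**Proposition 7.** *For every starting point $x\in Q\times T^k$,*
$$|\mathcal P^m(x,\cdot)-\mu|_{\mathrm{TV}}\le(1-\delta)^{\lfloor m/2\rfloor},\qquad\delta=\frac{4\beta(1-\beta)\operatorname{Vol}Q}{s_k(\operatorname{diam}Q)^k}.$$
*The same bound holds after pushing both measures forward by $\alpha$.*

*Proof.* In polar coordinates about $p$, we see that a hit-and-run step from $p$ has density
$$\frac{2}{s_k\,|q-p|^{k-1}L(p,q)}$$
at $q$, where $L(p,q)$ is the length of the chord through $p$ and $q$. This is symmetric in $p$ and $q$, so $\mu$ is invariant. It is also at least $2/(s_k(\operatorname{diam}Q)^k)$.

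With probability $2\beta(1-\beta)$, two consecutive steps include one of each kind. Hence $\mathcal P^2(x,\cdot)\ge\delta\mu$ for all $x$, and $\delta\le\frac12$. Write $\mathcal P^2=\delta\mu+(1-\delta)\mathcal R$, where $\mathcal R$ is a Markov kernel preserving $\mu$. Then
$$\mathcal P^{2j}(x,\cdot)-\mu=(1-\delta)^j\big(\mathcal R^j(x,\cdot)-\mu\big).$$
Neither an extra step nor a pushforward increases total variation distance. ∎

## 6. Comparison with earlier work

The proof in [4] realizes polygon space as a symplectic reduction and relates the reduced volume to the standard measure through Kähler geometry. It then uses the bending flows of [9] to obtain a toric structure on an open subset, and applies the Duistermaat–Heckman theorem. The later accounts we know, such as [2, 12], refer back to that proof. Section 3 replaces all of these steps by the recursion (2). It needs no manifold structure on polygon space, so the singular cases, which include equilateral polygons with an even number of edges, require no separate treatment.

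The closest elementary work is that of Moore and Grosberg [10] and of Diao, Ernst, Montemayor and Ziegler [5]. They generate an equilateral polygon one vertex at a time, using ratios of Rayleigh's end-to-end densities. As explained in [4, Section 6], their conditional distributions are those of the uniform measure on the fan polytope, so the fan case is implicit in their formulas. Merging steps avoids the $n$-step densities and treats all triangulations alike.

The ingredients of our argument are classical. The two-step density behind Lemma 2, and the constancy of the three-step density near the origin behind Lemma 3, go back to Rayleigh [11]. For functions of $u+v$, Lemma 2 is the continuous analogue of the Clebsch–Gordan rule, and the simplest case of the convolution of adjoint orbits studied by Dooley, Repka and Wildberger [6]. In Section 4, the action-angle property is due to Kapovich and Millson [9], and the comparison of volumes is the standard linear algebra of Kähler reduction. The cancellation in (6) adapts a familiar proof of the Euclidean Schläfli identity, whose symplectic meaning is explored in [8]. Anan'in and Korshunov [1] also remove one triangle at a time, in order to study the symplectic form on boundaries of polyhedral surfaces.

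What we add is the observation that merging two steps commutes exactly with conditioning on $|S|<\varepsilon$, and that this reduces the whole theorem to the case of a triangle. We have not found this proof in the literature.
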